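\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\id}{id}

\title[The null energy condition and entropy: a short proof]{A short proof of the entropy characterization of the null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} 53C50, 49Q22, 83C75. Keywords: null energy condition, R\'enyi entropy, Jacobi fields, geometric mean.}

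\begin{document}

\begin{abstract}
Ketterer showed that the null energy condition, and its Bakry--\'Emery version for weighted space-times, is equivalent to displacement convexity of a R\'enyi entropy along null hypersurfaces. We give a short, self-contained proof. At any given instant the weighted area element agrees to third order with a product of powers of lengths, whose second derivatives can be read off from the Jacobi equation and from the weight. Both implications, with and without weight, then follow by differentiating a geometric mean twice. We use no Riccati equation, no moving frame and no result on focal points, and the converse requires no estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A space-time $(M^{n+1},g)$ obeys the null energy condition if $\ric(v,v)\geq 0$ for every null vector $v$. This is the curvature hypothesis behind the singularity theorem of Penrose and the area theorem of Hawking. Ketterer \cite{ket} found an equivalent condition that does not mention curvature: an entropy is convex when mass is moved along the light rays of a null hypersurface. The purpose of this article is to give a simpler proof of his theorem.

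The setting is as follows; details are in Section \ref{sec:pre}. A null hypersurface $\cH$ is ruled by null geodesics, its generators. Spacelike $(n-1)$-dimensional submanifolds of $\cH$ carry a Riemannian volume $\vol_\cH$, and a weight $V\in C^\infty(M)$ turns it into $\m_\cH=e^{-V}\vol_\cH$. A probability measure $\mu=\rho\m_\cH$ on such a submanifold has the $N$-R\'enyi entropy
\[
S_N(\mu|\m_\cH)=-\int\rho^{-\frac1N}\,d\mu ,
\]
and $\mu$ is called acausal if the submanifold is. Two such measures are null connected if the first can be carried to the second by moving mass to the future along generators. Moving it at constant affine speed produces the null displacement interpolation $(\mu_t)_{t\in[0,1]}$.

\subsection{Statement of main result}
We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{ket}.

\begin{theorem}[Ketterer]\label{main1}
A space-time $(M^{n+1},g)$ obeys the null energy condition if and only if, on every null hypersurface $\cH$, all acausal, null connected $\mu_0,\mu_1\in\cP(\cH,\vol_\cH)$ satisfy
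\[
S_{n-1}(\mu_t|\vol_\cH)\leq(1-t)S_{n-1}(\mu_0|\vol_\cH)+tS_{n-1}(\mu_1|\vol_\cH)
\]
for all $t\in[0,1]$.
\end{theorem}

For $N\geq n-1$, the Bakry--\'Emery $N$-null energy condition is the requirement that
\begin{equation}\label{BE}
(N'-n+1)\big(\ric(v,v)+\nabla^2V(v,v)\big)\geq\langle\nabla V,v\rangle^2
\end{equation}
whenever $v$ is null and $N'>N$.

\begin{theorem}[Ketterer]\label{main2}
Let $V\in C^\infty(M)$ and $N\geq n-1$. Then $(M^{n+1},g,e^{-V})$ obeys the Bakry--\'Emery $N$-null energy condition if and only if, on every null hypersurface $\cH$, all acausal, null connected $\mu_0,\mu_1\in\cP(\cH,\m_\cH)$ satisfy
\[
S_{N'}(\mu_t|\m_\cH)\leq(1-t)S_{N'}(\mu_0|\m_\cH)+tS_{N'}(\mu_1|\m_\cH)
\]
for all $t\in[0,1]$ and $N'\geq N$.
\end{theorem}

The word ``acausal'' needs a convention. We take it to mean acausal in some neighborhood of $\cH$, and we prove both theorems for every space-time. If it is taken to mean acausal in all of $M$, the ``only if'' parts become special cases of ours. We prove the ``if'' parts in that reading too when $M$ is strongly causal, which holds as soon as every point lies on an acausal spacelike hypersurface. With no assumption of this kind they are false in that reading, because there may be no acausal measures at all (Remark \ref{rem:acausal}).

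The proof in \cite{ket} constructs the transport maps with the help of a result on focal points from \cite{cdgh}. It then derives an operator Riccati equation, takes its trace in a moving frame, and applies two Cauchy--Schwarz inequalities, one for the trace and one for the weight. For the converse it controls the loss in these inequalities by a chain of estimates, separately for the two theorems. The closest later work is by Cavalletti, Manini and Mondino \cite{cmm}, surveyed in \cite{survey}. They prove a related characterization for measures that are diffuse in $\cH$, again through a Riccati inequality, and they recover the null energy condition from local light cones. Light cones do not suffice for Theorem \ref{main2} (Remark \ref{rem:cones}). A different synthetic description of the null energy condition is due to McCann \cite{mcnull}, and the timelike counterparts of these results are in \cite{mcsec, ms}.

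Our proof works with lengths instead of operators. Fix an instant on a generator, and choose the Jacobi fields of $\cH$ that are orthonormal principal directions at that instant. They stay orthogonal to first order, so the area element is the product of their lengths up to an error of fourth order. The weight is one more length, counted $N-n+1$ times. The $N$-th root $f$ of the weighted area element is thus a geometric mean up to that error, and two differentiations give
\begin{equation}\label{idea}
\frac{f''}{f}=-\frac1N\,(\text{weighted Ricci curvature})-(\text{variance of the growth rates}).
\end{equation}
A variance is non-negative, which gives one implication. It vanishes when all lengths grow at the same rate, which gives the other. The transport maps come from the inverse function theorem.

Several ingredients are borrowed. As a formula, \eqref{idea} is a rearrangement of the weighted Raychaudhuri equation \cite{case}, which we do not assume. What we contribute is its scalar derivation and the reduction of all four implications to it. Making Jacobi fields orthonormal at the instant of differentiation is familiar from proofs of Bishop's inequality \cite{ghl}, and treating a weight as extra dimensions is familiar from warped products \cite{lott}. The passage from concave roots of Jacobians to convex entropies goes back to McCann \cite{mcgas}. The umbilic test surface in the converse, including the value of its curvature, is Ketterer's choice; compare \cite{sturm} for the Riemannian case.

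Section \ref{sec:pre} fixes definitions and notation. In Section \ref{sec:proof} we compute the entropy along an interpolation, establish \eqref{idea}, and deduce the two implications.

\section{Preliminaries}\label{sec:pre}
\subsection{Lorentzian manifolds}
Throughout, $M$ is a smooth connected manifold of dimension $n+1$, and $g=\langle\cdot,\cdot\rangle$ is a smooth time-oriented metric of signature $(-,+,\dots,+)$. We take $n\geq2$, so that $S_{n-1}$ is defined. (The proofs also cover $n=1$ and $N>0$, with empty determinants equal to $1$.)

A set is \emph{acausal in} an open set $W$ if no causal curve in $W$ meets it at two parameter values. We call $M$ \emph{strongly causal} if every neighborhood $W$ of any point contains a neighborhood $W'$ of that point such that all causal curves with endpoints in $W'$ stay in $W$.

Our sign convention is that Jacobi fields solve $J''=-R(J,\gamma')\gamma'$, so $\ric(v,v)$ is the trace of $X\mapsto R(X,v)v$. This map kills $v$ and takes values in $v^\perp$. For null $v$ its trace can therefore be computed on the Euclidean space $v^\perp/\R v$:
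\begin{equation}\label{trace}
\ric(v,v)=\sum_{i=1}^{n-1}\langle R(E_i,v)v,E_i\rangle\quad\text{for orthonormal }E_1,\dots,E_{n-1}\in v^\perp .
\end{equation}

\subsection{Bakry--\'Emery Ricci curvature}
Fix $V\in C^\infty(M)$. We call $N$ \emph{admissible} if $N>n-1$, or if $N=n-1$ and $V$ is constant. For admissible $N$ we put
\begin{align*}
\kappa_0(v)&=-\frac{\langle\nabla V,v\rangle}{N-n+1}\qquad(\kappa_0(v)=0\text{ if }N=n-1),\\
\ric^V_N(v,v)&=\ric(v,v)+\nabla^2V(v,v)-(N-n+1)\,\kappa_0(v)^2 .
\end{align*}
For $N'>n-1$, inequality \eqref{BE} says that $\ric^V_{N'}(v,v)\geq0$.

\subsection{Null hypersurfaces}
As in \cite{ket}, a null hypersurface is an embedded $C^2$ hypersurface $\cH$ on which $g$ is degenerate. We fix a future-directed null $C^1$ vector field $K$ on $\cH$ with $T\cH=K^\perp$.

Locally $K=a\nabla F$ for a $C^2$ defining function $F$ of $\cH$. Hence the form $\langle\nabla_XK,Y\rangle=a\nabla^2F(X,Y)$ is symmetric on $T\cH$. It vanishes for $Y=K$, because $\langle K,K\rangle=0$. So $\nabla_XK$ is tangent to $\cH$, we have $\nabla_KK=hK$ with $h$ continuous, and $X\mapsto\nabla_XK$ induces a self-adjoint map of $T_q\cH/\R K$ at each $q\in\cH$. This map depends on $K$ only through $v=K(q)$. Its eigenvalues $\kappa_1(v),\dots,\kappa_{n-1}(v)$ are the \emph{principal curvatures} of $\cH$.

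Let $\phi_u$ be the local flow of $K$. Its maximal flow curves are the \emph{generators}. Since $\nabla_KK=hK$, they are reparametrized geodesics:
\begin{equation}\label{affine}
\phi_u(x)=\exp_x\big(s(x,u)K(x)\big),\qquad s(x,u)=\int_0^u e^{\int_0^\alpha h(\phi_\beta(x))\,d\beta}\,d\alpha .
\end{equation}

\subsubsection{Volume}
On a spacelike $(n-1)$-dimensional $C^1$ submanifold $S\subset\cH$, we write $\vol_\cH$ for the Riemannian volume and set $\m_\cH=e^{-V}\vol_\cH$. We call $S$ a \emph{cross-section} if each generator meets it for at most one parameter value. This is the case if $S$ is acausal in a neighborhood of $\cH$, for instance if $S=\Sigma\cap\cH$ for an acausal spacelike hypersurface $\Sigma$.

\subsubsection{Relative entropy}
The set $\cP(\cH,\m_\cH)$ consists of the probability measures $\mu=\rho\m_\cH$ on spacelike $(n-1)$-dimensional $C^1$ submanifolds $S\subset\cH$. Their entropy is
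\[
S_N(\mu|\m_\cH)=-\int\rho^{-\frac1N}d\mu=-\int_{\{\rho>0\}}\rho^{1-\frac1N}\,d\m_\cH\in[-\infty,0).
\]
We call $\mu$ \emph{acausal} if $S$ can be chosen acausal in a neighborhood of $\cH$.

\section{Proof of the main results}\label{sec:proof}
\subsection{Null couplings}
\begin{definition}
Let $\mu_0,\mu_1\in\cP(\cH,\m_\cH)$ be concentrated on cross-sections. They are \emph{null connected} if they have a coupling $\pi$ such that, for $\pi$-almost every $(x,y)$, the point $y$ lies on the generator of $x$ and in the causal future of $x$. Let $t\in[0,1]\mapsto e_t(x,y)$ parametrize the piece of this generator from $x$ to $y$ affinely. The \emph{null displacement interpolation} is $\mu_t=(e_t)_\#\pi$.
\end{definition}

Fix a cross-section $S$. For $x\in S$ let $\gamma_x:I_x\to\cH$, $\gamma_x(s)=\exp_x(sK(x))$, be the generator through $x$ in its affine parametrization.

\begin{lemma}\label{lem:chart}
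The set $\Omega=\{(x,s):s\in I_x\}$ is open in $S\times\R$, and $\Psi(x,s)=\gamma_x(s)$ is a $C^1$ diffeomorphism from $\Omega$ onto an open subset of $\cH$.
\end{lemma}
\begin{proof}
The $C^1$ map $\Phi(x,u)=\phi_u(x)$ is defined on an open subset of $S\times\R$, and it is injective because $S$ is a cross-section. Its differential $(e,c)\mapsto D\phi_u(e+cK(x))$ is invertible because $K(x)\notin T_xS$. So $\Phi$ is a diffeomorphism onto an open set. The function $s(x,u)$ in \eqref{affine} is continuous with $\partial_us>0$, so $\Omega$ is open and $\Psi$ is a bijection onto the same set. Finally, $\Psi$ is $C^1$ by its formula, and $\Phi^{-1}\circ\Psi$ has the form $(x,s)\mapsto(x,u(x,s))$ with $\partial_su>0$. Hence $D\Psi$ is invertible.
\end{proof}

The velocity $\partial_s\Psi$ is the geodesic flow applied to $K(x)$, so it is $C^1$ as well. By the lemma it defines a null $C^1$ vector field $L$ on $\Psi(\Omega)$. For $e\in T_xS$, the variation field $J_e(s)=D\Psi_{(x,s)}(e,0)$ is a Jacobi field along $\gamma_x$, and exchanging the derivatives in $x$ and $s$ gives
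\begin{equation}\label{first}
J_e'=\nabla_{J_e}L .
\end{equation}
Again by the lemma, $e\mapsto J_e(s)$ induces an isomorphism from $T_xS$ onto $T_{\gamma_x(s)}\cH/\R L$. For an orthonormal basis $(e_i)$ of $T_xS$, the \emph{weighted area element}
\[
z_x(s)=e^{V(x)-V(\gamma_x(s))}\sqrt{\det\big(\langle J_{e_i}(s),J_{e_j}(s)\rangle\big)_{i,j}}
\]
is therefore a smooth positive function on $I_x$.

\begin{lemma}\label{lem:entropy}
Let $S'$ be a second cross-section, and let $U$ be the set of $x\in S$ whose generator meets $S'$, say at $\gamma_x(r(x))$. Then $U$ is open and $r\in C^1(U)$. Put $T_t(x)=\gamma_x(tr(x))$ for $t\in[0,1]$. If $\mu_0=\rho_0\m_\cH$ is a probability measure on $U$, then $\mu_t=(T_t)_\#\mu_0$ belongs to $\cP(\cH,\m_\cH)$, and
\begin{equation}\label{entropy}
S_N(\mu_t|\m_\cH)=-\int_U z_x\big(tr(x)\big)^{\frac1N}\rho_0(x)^{-\frac1N}\,d\mu_0(x).
\end{equation}
Every null displacement interpolation from a measure on $S$ to a measure on $S'$ has this form.
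\end{lemma}
\begin{proof}
In the chart $\Psi$, the submanifold $S'$ is transverse to the lines $\{x\}\times I_x$ and meets each at most once. Its projection to $S$ is thus an injective local diffeomorphism, so $U$ is open and $r$ is $C^1$. Consequently $T_t$ maps $U$ diffeomorphically onto the graph of $tr$, which is a cross-section. We have
\[
DT_t(e)=J_e(tr(x))+t\,dr(e)\,L ,
\]
and the last term is orthogonal to $T\cH$, so it does not affect inner products. The Jacobian of $T_t$ with respect to $\m_\cH$ is therefore $z_x(tr(x))$. Hence $\mu_t$ has density $\rho_0(x)/z_x(tr(x))$ at $T_t(x)$, which gives \eqref{entropy}. For the last assertion, note that $\pi$-almost every $(x,y)$ lies in $S\times S'$ and on one generator. For such a pair $x\in U$, $y=T_1(x)$ and $e_t(x,y)=T_t(x)$.
\end{proof}

\subsection{From the null energy condition to convexity}
The next proposition is the precise form of \eqref{idea}.

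\begin{proposition}\label{prop:key}
Let $N$ be admissible, $x\in S$, $s_0\in I_x$ and $v=\gamma_x'(s_0)$. Write $\kappa_i=\kappa_i(v)$ for $0\leq i\leq n-1$, and set
\[
w_0=\frac{N-n+1}{N},\qquad w_1=\dots=w_{n-1}=\frac1N,\qquad\bar\kappa=\sum_{i=0}^{n-1}w_i\kappa_i .
\]
Then $f=(z_x/z_x(s_0))^{1/N}$ satisfies
\begin{equation}\label{key}
f''(s_0)=-\frac1N\ric^V_N(v,v)-\sum_{i=0}^{n-1}w_i(\kappa_i-\bar\kappa)^2 .
\end{equation}
\end{proposition}
\begin{proof}
A change to an arbitrary basis of $T_xS$ multiplies $z_x$ by a constant and leaves $f$ unchanged. So we may compute $f$ from fields $J_i=J_{e_i}$ whose values at $s_0$ are orthonormal principal directions. By \eqref{first},
\begin{equation}\label{principal}
J_i'(s_0)\in\kappa_iJ_i(s_0)+\R v,\qquad 1\leq i\leq n-1 .
\end{equation}
For $i\neq j$ it follows that $\langle J_i,J_j\rangle=O(|s-s_0|^2)$. Apart from the diagonal product, every term in the expansion of a determinant has at least two off-diagonal factors. Thus $\det(\langle J_i,J_j\rangle)=\prod_i|J_i|^2+O(|s-s_0|^4)$. We introduce the lengths
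\[
\ell_i=|J_i|\quad(1\leq i\leq n-1),\qquad\ell_0=\exp\frac{V(\gamma_x(s_0))-V\circ\gamma_x}{N-n+1},
\]
with $\ell_0\equiv1$ if $N=n-1$, and obtain
\begin{equation}\label{mean}
f=\ell_0^{w_0}\ell_1^{w_1}\cdots\ell_{n-1}^{w_{n-1}}+O(|s-s_0|^4).
\end{equation}

From now on everything is evaluated at $s_0$. There $\ell_i=1$ and $\ell_i'=\kappa_i$ for all $i\geq0$. For $i\geq1$ we have $\langle J_i',J_i'\rangle=\kappa_i^2$ by \eqref{principal}, so differentiating $\ell_i^2=\langle J_i,J_i\rangle$ twice leaves
\[
\ell_i''=\langle J_i'',J_i\rangle=-\langle R(J_i,v)v,J_i\rangle .
\]
Moreover $(N-n+1)\ell_0''=(N-n+1)\kappa_0^2-\nabla^2V(v,v)$. By \eqref{trace}, these equations add up to $N\sum_iw_i\ell_i''=-\ric^V_N(v,v)$. Since $\sum_iw_i=1$, formula \eqref{mean} yields
\begin{align*}
f''=(\log f)''+\big((\log f)'\big)^2&=\sum_iw_i(\ell_i''-\kappa_i^2)+\bar\kappa^2\\
&=-\frac1N\ric^V_N(v,v)-\sum_iw_i(\kappa_i-\bar\kappa)^2.\qedhere
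\end{align*}
\end{proof}

\begin{theorem}\label{forward}
Let $N$ be admissible and suppose that $\ric^V_N(v,v)\geq0$ for all null $v$. Then $t\mapsto S_N(\mu_t|\m_\cH)$ is convex along every null displacement interpolation.
\end{theorem}
\begin{proof}
By \eqref{key} each $z_x^{1/N}$ is concave. So the integrand in \eqref{entropy} is non-negative and concave in $t$. The claim follows by integration, also when the entropy takes the value $-\infty$.
\end{proof}

\subsection{From convexity to the null energy condition}
\begin{theorem}\label{backward}
Let $N$ be admissible and suppose that $\ric^V_N(v,v)<0$ for a null vector $v\in T_pM$. Then there are a smooth null hypersurface $\cH$ and acausal, null connected $\mu_0,\mu_1\in\cP(\cH,\m_\cH)$ for which $t\mapsto S_N(\mu_t|\m_\cH)$ is finite and strictly concave. If $M$ is strongly causal, $\mu_0$ and $\mu_1$ can be chosen on spacelike hypersurfaces that are acausal in $M$.
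\end{theorem}
\begin{proof}
{\bf 1.} After replacing $v$ by a multiple, we have $v=e_0+e_n$ for an orthonormal basis $e_0,\dots,e_n$ with $e_0$ future-directed and timelike. Let $y^0,\dots,y^n$ be the associated normal coordinates on a connected neighborhood $W$ of $p$ where $\nabla y^0$ is timelike. Then $y^0$ increases strictly along future-directed causal curves in $W$, so the spacelike hypersurfaces $\Sigma_c=W\cap\{y^0=c\}$ are acausal in $W$. If $M$ is strongly causal, they become acausal in $M$ once we shrink $W$.

With $\lambda=\kappa_0(v)$, let $S$ be a small neighborhood of $p$ in the paraboloid
\[
y^0=0,\qquad y^n=-\frac\lambda2\sum_{i=1}^{n-1}(y^i)^2 .
\]
Adding unit normals of $\Sigma_0$ in $M$ and of $S$ in $\Sigma_0$, we get a smooth null normal field $K$ along $S$ with $K(p)=v$. As $v\notin T_pS$, the map $\Psi(x,s)=\exp_x(sK(x))$ embeds $S\times(-\delta,\delta)$ into $W$ if $S$ and $\delta$ are small. Its image $\cH$ is a null hypersurface with null normal $\partial_s\Psi$. Indeed, $\langle J_e,\partial_s\Psi\rangle$ vanishes at $s=0$, and its $s$-derivative is half the derivative of $\langle\partial_s\Psi,\partial_s\Psi\rangle\equiv0$ in the direction $e$.
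\smallskip

{\bf 2.} For a unit vector $e\in T_pS$, the curve $\sigma(\tau)=\exp_p(\tau e-\frac\lambda2\tau^2e_n)$ runs in $S$, and its covariant acceleration at $\tau=0$ is $-\lambda e_n$. Differentiating $\langle K,\sigma'\rangle=0$ gives $\langle\nabla_eK,e\rangle=\lambda$. Hence $\kappa_0(v),\dots,\kappa_{n-1}(v)$ all equal $\lambda$, and \eqref{key} reduces to
\[
\big(z_p^{1/N}\big)''(0)=-\tfrac1N\ric^V_N(v,v)>0 .
\]
Since $z_x(s)$ is smooth in $(x,s)$, we can shrink $S$ and $\delta$ so that $z_x^{1/N}$ is strictly convex on $(-\delta,\delta)$ for every $x\in S$.
\smallskip

{\bf 3.} We apply Lemma \ref{lem:entropy} to $S'=\cH\cap\Sigma_c$ with $c=y^0(\gamma_p(\delta/2))>0$. Then $p\in U$ and $r>0$. Let $\mu_0$ be the normalized restriction of $\m_\cH$ to a compact neighborhood of $p$ in $U$, and let $\mu_1=(T_1)_\#\mu_0$. These measures are supported in $\Sigma_0$ and $\Sigma_c$, and they are null connected by $(\id,T_1)_\#\mu_0$. By \eqref{entropy}, the entropy is finite and strictly concave in $t$.
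\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{main1} is the case $V=0$, $N=n-1$ of Theorems \ref{forward} and \ref{backward}.

In Theorem \ref{main2}, the entropy inequalities imply \eqref{BE} by Theorem \ref{backward}, applied to each $N'>N$. Conversely, assume \eqref{BE} and let $N'\downarrow N$. If $N>n-1$, we find that $\ric^V_N\geq0$ on null vectors. If $N=n-1$, we find that $dV$ vanishes on null vectors. These span each tangent space, so $V$ is constant, and \eqref{BE} says that $\ric^V_N=\ric\geq0$ on null vectors. In both cases Theorem \ref{forward} applies to every $N'\geq N$.
\end{proof}

The two remarks below justify statements made in the introduction. They are not used in the proofs above.

\begin{remark}\label{rem:acausal}
Consider the product of a timelike circle with $n$-dimensional hyperbolic space. Here $\ric(v,v)<0$ for all null $v$. A closed timelike curve passes through every point, so no non-empty set is acausal in $M$. The entropy inequalities would therefore hold vacuously if acausality in all of $M$ were required.

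On the other hand, the Cauchy development of an acausal hypersurface is open, and strong causality holds at each of its points \cite[Theorem 14.38 and Lemma 14.43]{oneill}. Together with Step 1 above, this shows that $M$ is strongly causal exactly when an acausal spacelike hypersurface passes through every point.
\end{remark}

\begin{remark}\label{rem:cones}
Let $M$ be the slab $\{0<y^0<\varepsilon\}$ in Minkowski space, with $V=y^0$ and $N>n-1$. Then \eqref{BE} fails for every null vector. On a future or past light cone with vertex in $M$, let $s\in(0,\varepsilon)$ be the difference in $y^0$ from the vertex. The function $z_x^{1/N}$ is a multiple of $f=s^qe^{\mp s/N}$, where $q=(n-1)/N\in(0,1)$. We have $s^2f''/f=(q\mp s/N)^2-q$, which is negative if $\varepsilon$ is small. Then $z_x^{1/N'}$ is concave for all $N'\geq N$, and by \eqref{entropy} the inequalities of Theorem \ref{main2} hold on all these cones.
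\end{remark}

\begin{thebibliography}{CDGH01}

\bibitem[Cas10]{case}
J.~S. Case, \emph{Singularity theorems and the Lorentzian splitting theorem for the Bakry--Emery--Ricci tensor}, J. Geom. Phys. \textbf{60} (2010), 477--490.

\bibitem[CDGH01]{cdgh}
P.~T. Chru\'sciel, E.~Delay, G.~J. Galloway, and R.~Howard, \emph{Regularity of horizons and the area theorem}, Ann. Henri Poincar\'e \textbf{2} (2001), 109--178.

\bibitem[CMM25]{cmm}
F.~Cavalletti, D.~Manini, and A.~Mondino, \emph{Optimal transport on null hypersurfaces and the null energy condition}, Comm. Math. Phys. (2025), arXiv:2408.08986.

\bibitem[CMM26]{survey}
F.~Cavalletti, D.~Manini, and A.~Mondino, \emph{The null energy condition through the lens of optimal transport: smooth and non-smooth spacetimes}, arXiv:2609.16942.

\bibitem[GHL04]{ghl}
S.~Gallot, D.~Hulin, and J.~Lafontaine, \emph{Riemannian geometry}, third ed., Springer, 2004.

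\bibitem[Ket24]{ket}
C.~Ketterer, \emph{Characterization of the null energy condition via displacement convexity of entropy}, J. Lond. Math. Soc. (2) \textbf{109} (2024), e12846. We refer to the preprint version, arXiv:2304.01853.

\bibitem[Lot03]{lott}
J.~Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem[McC97]{mcgas}
R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem[McC20]{mcsec}
R.~J. McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. \textbf{8} (2020), 609--681.

\bibitem[McC24]{mcnull}
R.~J. McCann, \emph{A synthetic null energy condition}, Comm. Math. Phys. \textbf{405} (2024), Paper No. 38.

\bibitem[MS23]{ms}
A.~Mondino and S.~Suhr, \emph{An optimal transport formulation of the Einstein equations of general relativity}, J. Eur. Math. Soc. \textbf{25} (2023), 933--994.

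\bibitem[O'N83]{oneill}
B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem[Stu06]{sturm}
K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

\end{thebibliography}
\end{document}
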